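\documentclass[10pt]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\def\P{\mathsf{P}}
\def\Q{\mathsf{Q}}
\def\B{\mathsf{B}}
\def\M{\mathsf{M}}
\def\D{\mathsf{D}}
\def\LL{\mathsf{L}}
\def\K{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\CC{\mathcal{C}}
\def\Pol{\mathcal{P}}
\def\Z{\mathbb{Z}}
\def\kk{\Bbbk}
\def\one{\mathbf{1}}
\def\Sym{\mathrm{Sym}}
\def\End{\operatorname{End}}
\def\Hom{\operatorname{Hom}}
\def\hot{\mathbin{\widehat{\otimes}}}
\def\tot{\mathbin{\widetilde{\otimes}}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

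\begin{document}

\title{The Categorical Boson-Fermion Correspondence Without Finiteness Conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Gonz\'alez proved that the fermionic functors of Cautis and Sussan satisfy categorical Clifford relations. The relations between a creation and an annihilation functor were obtained only in finite quotients of Khovanov's Heisenberg category $\HH$. We prove them over $\HH$ itself, with one of the two tensor products in each relation completed with respect to the number of Wick contractions. They follow from two distinguished triangles which categorify the formal delta function. We then determine when the completion can be omitted. In a quotient of $\HH$ by objects $\Q^\lambda$, half of the relations hold for the ordinary tensor product if and only if an exterior power of $\Q$ is killed, and the other half if and only if a symmetric power is killed. We also show that the two Fock space idempotents are not homotopy equivalent over $\HH$.
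\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

The Boson-Fermion correspondence builds an action of a Clifford algebra out of an action of a Heisenberg algebra \cite{Fre,Kac}, and it is a first test case for the categorification of vertex operators. The Heisenberg side was categorified by Khovanov's monoidal category $\HH$ \cite{Kh}. Following work of Cautis and Licata on quantum affine algebras \cite{CL}, Cautis and Sussan \cite{CS} lifted the fermions to infinite complexes over $\HH$ and conjectured that the Clifford relations hold in the homotopy category $\K(\HH)$. Gonz\'alez \cite{Gon} proved in this generality the relations between two creation functors and between two annihilation functors. She proved the remaining ones, which we call the \emph{mixed relations}, in quotients of $\HH$ where all the complexes become bounded. To our knowledge this is the strongest result to date.

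In this article we prove the mixed relations without passing to a quotient (Theorem \ref{thm:A}). The bi-complexes involved are then infinite along each diagonal, and the outcome depends on how they are totalized. We give a totalization for which all the mixed relations hold, and we find the exact condition under which direct sums suffice (Theorem \ref{thm:B}).

\subsection{The fermionic functors and their relations}
Let $\kk$ be a field of characteristic zero and let $\P,\Q$ be the generating objects of $\HH$. The \emph{categorical Bernstein operators} are the complexes
\begin{equation}\label{eq:B}
\B_a=\bigoplus_{y}\P^{(y+a)}\Q^{(1^y)}[y],\qquad
\B_a^*=\bigoplus_{x}\P^{(1^x)}\Q^{(x+a)}[-x]\qquad(a\in\Z),
\end{equation}
with differentials given by a cap and a cup respectively. The \emph{fermionic functors} are matrices of such complexes, with rows and columns indexed by the charge $c\in\Z$. The matrix $\Psi_i$ has the entry $\B_{i-c-1}$ from charge $c$ to charge $c+1$, and $\Psi_i^*$ has the entry $\B^*_{i-c}$ from charge $c$ to charge $c-1$. All other entries vanish, and relations between matrices are understood entrywise. The main theorem of Gonz\'alez \cite[Theorem 1.2]{Gon} consists of the following relations.
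\begin{enumerate}
\item $\Psi_i\Psi_i\simeq0$, and $\Psi_i\Psi_j\simeq\Psi_j\Psi_i[1]$ for $i<j$.
\item $\Psi^*_i\Psi^*_i\simeq0$, and $\Psi^*_i\Psi^*_j\simeq\Psi^*_j\Psi^*_i[1]$ for $i<j$.
\item $\Psi_i\Psi_j^*\simeq\Psi_j^*\Psi_i[-1]$ for $i<j$, and $\Psi_i\Psi_j^*\simeq\Psi_j^*\Psi_i[1]$ for $i>j$.
\item There are distinguished triangles $\Psi_i\Psi_i^*\to\one\to\Psi_i^*\Psi_i$ and $\Psi_i^*\Psi_i\to\one\to\Psi_i\Psi_i^*$.
\end{enumerate}
She proves (1) and (2) over $\HH$, and (3) and (4) after killing all objects $\mathsf X\Q^n$ for some fixed $n$.

\subsection{The correspondence for unbounded complexes}
To form infinite sums and products we embed $\HH$ fully faithfully in its category of modules $\widehat\HH$. A statement holds \emph{over} $\HH$ if it holds in $\K(\widehat\HH)$, and similarly for other linear categories. As in \cite{Gon}, we write $\otimes$ for the tensor product of complexes totalized by direct sums, and $\tot$ for the one totalized by products.

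We introduce a totalization that lies between these two. If every $\Q$ in a product of $\B_a$ and $\B_b^*$ is moved to the right of every $\P$, the result is graded by the number of pairs $\Q\P$ that were contracted to $\one$. The \emph{Wick completion} $\hot$ takes the product over this number and keeps all other direct sums (Definition \ref{def:wick}).

\begin{theorem}[unbounded Boson-Fermion correspondence]\label{thm:A}
The following relations hold over $\HH$, and over every linear category $\CC$ equipped with a linear functor $\HH\to\CC$.
\begin{enumerate}
\item[(3)] $\Psi_i\otimes\Psi_j^*\simeq\Psi_j^*\hot\Psi_i[-1]$ for $i<j$, and $\Psi_i\hot\Psi_j^*\simeq\Psi_j^*\otimes\Psi_i[1]$ for $i>j$.
\item[(4)] There are distinguished triangles
\[
\Psi_i\otimes\Psi_i^*\to\one\to\Psi_i^*\hot\Psi_i\qquad\text{and}\qquad
\Psi_i^*\otimes\Psi_i\to\one\to\Psi_i\hot\Psi_i^*.
\]
\end{enumerate}
\end{theorem}

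In a finite quotient $\hot$ equals $\otimes$, so Theorem \ref{thm:A} contains relations (3) and (4) of \cite{Gon}. Our proof does not use them. We obtain the theorem from two distinguished triangles that exist for all $i$ and $j$ and whose middle terms are explicit bounded complexes over $\HH$ (Theorem \ref{thm:triangles}).

Our second result says when the completion is needed. For a set $\Theta$ of nonempty partitions, let $\HH_\Theta$ be the quotient of $\HH$ by the morphisms that factor through sums of objects $\mathsf X\Q^\lambda$ with $\mathsf X\in\HH$ and $\lambda\in\Theta$.

\begin{theorem}\label{thm:B}
Fix integers $i<j$ and work over $\HH_\Theta$.
\begin{enumerate}
\item[(a)] The following are equivalent: $\Theta$ contains a column $(1^n)$; there is an equivalence $\Psi_i\otimes\Psi_j^*\simeq\Psi_j^*\otimes\Psi_i[-1]$; there is a distinguished triangle $\Psi_i\otimes\Psi_i^*\to\one\to\Psi_i^*\otimes\Psi_i$.
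\item[(b)] The following are equivalent: $\Theta$ contains a row $(n)$; there is an equivalence $\Psi_j\otimes\Psi_i^*\simeq\Psi_i^*\otimes\Psi_j[1]$; there is a distinguished triangle $\Psi_i^*\otimes\Psi_i\to\one\to\Psi_i\otimes\Psi_i^*$.
\end{enumerate}
\end{theorem}

The quotients of \cite{Gon} kill both a row and a column. Killing only one of them is a strictly weaker hypothesis: for example, no power of $\Q$ vanishes in $\HH_{\{(1^n)\}}$ when $n\geq2$. At the other extreme, the case $\Theta=\emptyset$ shows that the conjecture of Cautis and Sussan is false over $\HH$ if it is read with direct sums.

The two sides of each relation in Theorem \ref{thm:A} are totalized differently, and we do not claim that $\hot$ extends to a monoidal structure. This asymmetry cannot be avoided, since no single monoidal structure satisfies (1), (2) and (4) over $\HH$ (Proposition \ref{prop:nogo}). One may replace $\hot$ by $\tot$ over $\HH_\Theta$ if $\Theta$ contains a hook, but not over $\HH$ (Propositions \ref{prop:quot} and \ref{prop:product}).

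Instead of simplifying the complexes one chain group at a time, we compute with the action of $\HH$ on polynomial functors, due to Hong and Yacobi \cite{HY}. The two mixed products then become one normally ordered object tensored with two different modules over the Weyl algebra. The two standard extensions between these modules give the two triangles, and a Koszul homotopy shrinks their middle terms.

Frenkel, Penkov, and Serganova \cite{FPS} also study these vertex operators through complexes of Schur functors. They categorify the identities between halves of vertex operators and deduce the Clifford relations in the Grothendieck ring. Tian \cite{Tian} categorifies the opposite direction of the correspondence, using a modification of $\HH$. Neither work addresses the mixed relations over $\HH$.

Section \ref{sec:classical} recalls the classical computation that we categorify. Sections \ref{sec:homalg} and \ref{sec:calculus} set up the homological algebra and the operator calculus. Section \ref{sec:BF} states the two triangles and deduces Theorem \ref{thm:A} and one direction of Theorem \ref{thm:B}. Section \ref{sec:proofs} contains the remaining proofs, and Section \ref{sec:sigma} treats the Fock space idempotents.

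\section{Fermionic Vertex Operators and the Delta Function}\label{sec:classical}

This section is only motivation. Let $H(z)$ and $E(z)$ be the generating series of the complete and elementary symmetric functions, and let $H^\perp(z)$ and $E^\perp(z)$ be those of their adjoints \cite[Section I.5]{Mac}. The Bernstein operators are defined by
\[
B(z)=\sum_aB_az^a=H(z)E^\perp(-z^{-1}),\qquad B^*(y)=\sum_bB_b^*y^{-b}=E(-y)H^\perp(y^{-1}).
\]
In terms of the normally ordered product $M(z,y)=E(-y)H(z)H^\perp(y^{-1})E^\perp(-z^{-1})$ we have
\begin{equation}\label{eq:classical}
B^*(y)B(z)=M(z,y)\sum_{s\geq0}(z/y)^s,\qquad \frac yz\,B(z)B^*(y)=M(z,y)\sum_{s<0}(z/y)^s.
\end{equation}
The two geometric series add up to the formal delta function, and $M(z,z)=1$. Hence
\[
B_b^*B_a+B_{a+1}B_{b+1}^*=\delta_{a,b}.
\]
Proposition \ref{prop:normal} below lifts \eqref{eq:classical}. The addition of the two series will become a short exact sequence, and the identity $M(z,z)=1$ will become a homotopy equivalence. Only this last step requires a completion.

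\section{Homological Algebra for Unbounded Complexes}\label{sec:homalg}

Differentials lower the homological degree, and $\mathsf X[1]_k=\mathsf X_{k-1}$. We omit the last arrow of a distinguished triangle. A short exact sequence of complexes that splits in each degree gives a distinguished triangle in the homotopy category.

Let $\CC$ be a $\kk$-linear category, always assumed essentially small, and let $\widehat\CC$ be the category of linear functors from $\CC^{\mathrm{op}}$ to vector spaces. It is abelian, its sums and products are computed objectwise, and it contains $\CC$ as a full subcategory of projective objects. Given a linear functor $\HH\to\CC$, we denote objects of $\HH$ and their images by the same symbols. For complexes $\mathsf X,\mathsf Y$ over $\HH$ we define complexes in $\widehat\CC$ by
\[
(\mathsf X\otimes\mathsf Y)_n=\bigoplus_{k+l=n}\mathsf X_k\mathsf Y_l,\qquad
(\mathsf X\tot\mathsf Y)_n=\prod_{k+l=n}\mathsf X_k\mathsf Y_l.
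\]

\begin{remark}\label{rem:transport}
Morphisms in $\widehat\CC$ between direct sums of objects of $\CC$ are column-finite matrices. Every linear functor $\CC\to\CC'$ therefore extends to such sums. Consequently, a homotopy equivalence or distinguished triangle over $\CC$ that involves only $\otimes$ gives one over $\CC'$.
\end{remark}

We use the following case of the homological perturbation lemma of Brown and Gugenheim (see \cite{Cra}).

\begin{lemma}\label{lem:HPL}
Let $(\D,d_0)$ be a complex in $\widehat\CC$ and $\LL$ a graded object. Suppose that $\iota:\LL\to\D$ and $\pi:\D\to\LL$ of degree $0$ and $h:\D\to\D$ of degree $1$ satisfy
\[
\pi\iota=1,\qquad 1-\iota\pi=d_0h+hd_0,
\]
and that $d_0\iota$, $\pi d_0$, $h\iota$, $\pi h$ and $h^2$ vanish. Let $d=d_0+\delta$ be a differential on $\D$ such that $1+h\delta$ is invertible. Then $(\D,d)$ is homotopy equivalent to $\LL$ with the differential $\pi\delta(1+h\delta)^{-1}\iota$.
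\end{lemma}

\begin{proof}
Write $\D=\LL\oplus Y\oplus Z$, where $Y$ and $Z$ are the images of the idempotents $hd_0$ and $d_0h$. Then $h$ kills $\LL\oplus Y$ and maps $Z$ isomorphically onto $Y$. On $Y$ we have $hd=1+h\delta$, which is an automorphism of $Y$. Hence $\D=\LL\oplus Y\oplus dY$, the subcomplex $Y\oplus dY$ is contractible, and $\D$ is homotopy equivalent to the quotient $\LL$. For $x\in\LL$, the element $x'=(1+h\delta)^{-1}x$ is congruent to $x$ modulo $Y$ and satisfies $hdx'=0$. The class of $dx'$ in the quotient is thus $\pi dx'=\pi\delta x'$.
\end{proof}

\section{An Operator Calculus for Khovanov's Heisenberg Category}\label{sec:calculus}

\subsection{Khovanov's Heisenberg Category}
We need the following facts from \cite[Section 2]{Kh}. The category $\HH$ is additive, idempotent complete and monoidal. It is generated by biadjoint objects $\P$ and $\Q$, and its morphisms are generated by crossings, cups and caps. There is an isomorphism $\Q\P\cong\P\Q\oplus\one$. The crossings give actions of the symmetric group $\mathfrak S_n$ on $\P^n$ and $\Q^n$, and $\P^\lambda$ and $\Q^\lambda$ are the images of Young idempotents.

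We have $\Hom(\P^m,\P^n)=0$ for $m\neq n$. By \cite[Propositions 3 and 4]{Kh}, every endomorphism of $\P^n$ is uniquely of the form
\begin{equation}\label{eq:basis}
g=\sum_{\sigma\in\mathfrak S_n}\sigma\,g_\sigma(\mathsf x_1,\dots,\mathsf x_n;c_0,c_1,\dots)
\end{equation}
for polynomials $g_\sigma$. Here $\mathsf x_l$ is the right curl, or \emph{dot}, on the $l$th strand, and $c_k$ is the clockwise circle with $k$ dots, placed to the right of all strands. In particular $\End(\one)=\kk[c_0,c_1,\dots]$.

\subsection{The Action on Polynomial Functors}
Let $\Pol$ be the category of finite direct sums of Schur functors $S_\lambda$. We write $\Sym^t$ and $\Lambda^t$ for the symmetric and exterior powers. Each $F\in\Pol$ has the form $F(V)=\bigoplus_n(F_n\otimes V^{\otimes n})_{\mathfrak S_n}$. This formula extends the objects and morphisms of $\Pol$ to $\Z$-graded vector spaces $V$. The Koszul sign rule is in force throughout, and brackets are supercommutators. The Lie superalgebra $\mathfrak{gl}(V)$ acts on $F(V)$. For a homogeneous basis $(v_p)$ of $V$, we write $E_{pq}$ for the matrix unit taking $v_q$ to $v_p$. Unless stated otherwise, $V$ lies in degree $0$.

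Under Schur-Weyl duality, Khovanov's action by induction and restriction becomes the following action of $\HH$ on $\Pol$ \cite{HY}. Let $v_\circ$ be a new vector of degree $0$, and let a subscript denote the degree in the new vector. Then
\[
\P F(V)=V\otimes F(V),\qquad \Q F(V)=F(V\oplus\kk v_\circ)_1.
\]
Crossings permute the tensor factors or the new vectors. The cap $\P\Q\to\one$ and the cup $\one\to\P\Q$ are
\[
v_p\otimes\phi\mapsto E_{p\circ}\phi\qquad\text{and}\qquad\phi\mapsto\sum_pv_p\otimes E_{\circ p}\phi.
\]
The isomorphism $\Q\P\cong\P\Q\oplus\one$ is the decomposition $\Q\P F(V)=(V\otimes\Q F(V))\oplus(v_\circ\otimes F(V))$. It follows that the dot acts on $V\otimes F(V)$ by $\sum_{p,q}E_{qp}\otimes E_{pq}$.

The next lemma is essentially the asymptotic injectivity behind Khovanov's proof of \eqref{eq:basis}. We include the argument.

\begin{lemma}\label{lem:faithful}
A morphism of $\HH$ that acts by zero on every $F\in\Pol$ is zero.
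\end{lemma}

\begin{proof}
By adjunction and $\Q\P\cong\P\Q\oplus\one$, it suffices to treat a nonzero $g$ as in \eqref{eq:basis}. Suppose it involves only the circles $c_0,\dots,c_r$. Give the dots degree $1$ and $c_k$ degree $k+1$, let $D$ be the largest degree that occurs, and let $\bar g_\sigma$ be the part of $g_\sigma$ of degree $D$. By the formulas above, $g$ acts on $V^{\otimes n}\otimes F(V)$ through an element of $\End(V^{\otimes n})\otimes U(\mathfrak{gl}(V))$ that is independent of $F$ and has filtration degree at most $D$. Its symbol in degree $D$, viewed as a function of a matrix $X$, is
\[
\sum_\sigma\sigma\,\bar g_\sigma(X_1,\dots,X_n;\operatorname{tr}X,\dots,\operatorname{tr}X^{r+1}),
\]
where $X_l$ is $X$ acting on the $l$th factor. Take $N=\dim V>n+r$ and $X=\operatorname{diag}(t_1,\dots,t_N)$, and apply the symbol to $v_1\otimes\dots\otimes v_n$. The result is nonzero, because $t_1,\dots,t_n$ and the first $r+1$ power sums are algebraically independent. Since $U(\mathfrak{gl}(V))$ acts faithfully on $\Sym(V^{\oplus N})$, the lemma follows.
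\end{proof}

We may therefore say that a natural transformation \emph{lies in} $\HH$ if it is the action of a morphism of $\HH$. That morphism is unique, and identities between such transformations hold in $\HH$.

\begin{lemma}\label{lem:poly}
Let $n\geq0$. An endomorphism of $\P^n$ acts on the summand $\Sym^{n+t}$ of $\P^n\Sym^t$ by a scalar that is a polynomial function of $t\geq0$. The same holds for the summand $\Lambda^{n+t}$ of $\P^n\Lambda^t$, and for an endomorphism of $\Q^n$ acting on $\Q^n\Lambda^{n+t}\cong\Lambda^t$.
\end{lemma}

\begin{proof}
The two summands have multiplicity one, so each defines a character of $\End(\P^n)$. Crossings act by $\pm1$, dots by $\pm(t+l)$ with $0\leq l<n$, and $c_k$ by $t(\pm(t-1))^k$. The sign is $+$ for symmetric powers and $-$ for exterior powers. Now use \eqref{eq:basis}. The last claim follows by the adjunction $\Hom(\Lambda^t,\Q^n\Lambda^{n+t})\cong\Hom(\P^n\Lambda^t,\Lambda^{n+t})$.
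\end{proof}

\subsection{Contractions and Normally Ordered Objects}
For $G\in\Pol$ and a finite dimensional graded vector space $W$, there are natural isomorphisms
\begin{equation}\label{eq:taylor}
G(V)\otimes F(V)\cong\bigoplus_n\big(G_n\otimes\P^nF(V)\big)_{\mathfrak S_n},\qquad
F(V\oplus W)\cong\bigoplus_m\big(\Q^mF(V)\otimes W^{\otimes m}\big)_{\mathfrak S_m}.
\end{equation}
The second substitutes vectors of $W$ for the $m$ new vectors. Coinvariants are images of idempotents, so each summand is the action of an object of $\HH$. Moreover, the transformations induced by morphisms $G\to G'$ or by elements of $\mathfrak{gl}(W)$ lie in $\HH$. We write $\P^G$ for the object that acts by $G\otimes-$. If $v_\bullet$ is a new vector of degree $1$, then
\[
F(V\oplus\kk v_\circ)_m=\Q^{(m)}F(V),\qquad F(V\oplus\kk v_\bullet)_m=\Q^{(1^m)}F(V)[m].
\]

\begin{lemma}\label{lem:contract}
For $G\in\Pol$ and $v\in\{v_\circ,v_\bullet\}$, the isomorphism
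\[
(G\otimes F)(V\oplus\kk v)_m\cong\bigoplus_sG(V\oplus\kk v)_s\otimes F(V\oplus\kk v)_{m-s}
\]
and its inverse lie in $\HH$.
\end{lemma}

\begin{proof}
The space $\Q^m\P^nF(V)$ is the part of $(V\oplus\kk^m)^{\otimes n}\otimes F(V\oplus\kk^m)$ that is linear in each of the $m$ new vectors. It splits according to which new vectors occupy which of the $n$ tensor factors. A summand with $s$ occupied factors is a copy of $\P^{n-s}\Q^{m-s}F(V)$. This decomposition is obtained by iterating $\Q\P\cong\P\Q\oplus\one$, so its inclusions and projections lie in $\HH$. Tensoring with $G_n$ and $(\kk v)^{\otimes m}$ and taking $\mathfrak S_n\times\mathfrak S_m$-coinvariants gives the lemma.
\end{proof}

In particular we obtain the familiar isomorphisms \cite[Theorem 3.1]{CS}
\begin{equation}\label{eq:wick}
\Q^{(m)}\P^{(n)}\cong\bigoplus_s\P^{(n-s)}\Q^{(m-s)},\qquad
\Q^{(1^m)}\P^{(1^n)}\cong\bigoplus_s\P^{(1^{n-s})}\Q^{(1^{m-s})}.
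\end{equation}
We call $s$ the \emph{number of contractions}.

Let $x_p$ be the generator of $\Sym(V)$ corresponding to $v_p$, and put $\partial_p=\partial/\partial x_p$. Let $\xi_p=\epsilon\otimes v_p$ be the generators of $\Sym(V[-1])$, where $\epsilon$ has degree $-1$. For $V$ in degree $0$ this is an exterior algebra. The normally ordered product is the functor
\[
\M F(V)=\Sym(V[-1])\otimes\Sym(V)\otimes F(V\oplus\kk v_\circ\oplus\kk v_\bullet).
\]
Its part of degrees $n_1,n_2,n_3,n_4$ in $\xi,x,v_\circ,v_\bullet$ is the action of
\[
\M(n_1,n_2,n_3,n_4)=\P^{(1^{n_1})}\P^{(n_2)}\Q^{(n_3)}\Q^{(1^{n_4})}[n_4-n_1],
\]
which we take to be zero if some $n_l$ is negative. We define six odd operators on $\M$, listed with their effect on $(n_1,n_2,n_3,n_4)$. The matrix units act on the factor $F$ only.
\begin{align*}
e&=\textstyle\sum_p\partial_pE_{p\bullet}&&(0,-1,0,-1),& f&=\textstyle\sum_p\xi_pE_{\circ p}&&(1,0,1,0),\\
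A&=\textstyle\sum_p\xi_p\partial_p&&(1,-1,0,0),& A^\dagger&=\textstyle\sum_px_p\,\partial/\partial\xi_p&&(-1,1,0,0),\\
C&=E_{\circ\bullet}&&(0,0,1,-1),& C^\dagger&=E_{\bullet\circ}&&(0,0,-1,1).
\end{align*}

\begin{proposition}\label{prop:ops}
These operators lie in $\HH$ and square to zero. They satisfy
\[
[e,f]=AC,\qquad[A,A^\dagger]=n_1+n_2,\qquad[C,C^\dagger]=n_3+n_4,
\]
and all pairs among $e,f,A,C$ other than $(e,f)$ anticommute.
\end{proposition}

\begin{proof}
The operators $A$ and $A^\dagger$ are induced by morphisms of $\Pol$, and $C$ and $C^\dagger$ by elements of $\mathfrak{gl}(\kk v_\circ\oplus\kk v_\bullet)$. So these four lie in $\HH$. Under \eqref{eq:taylor}, $E_{p\bullet}$ is a signed sum of substitutions of $v_p$ for one new vector. Hence $e$ is a linear combination of permutations followed by a cap, composed with symmetrizers and antisymmetrizers. In the same way $f$ is obtained from a cup followed by a permutation. So $e$ and $f$ lie in $\HH$ too.

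By Lemma \ref{lem:faithful} the relations can be checked on $\M F(V)$. The odd operator $E_{p\bullet}$ anticommutes with $\xi_q$, so
\[
[e,f]=\sum_{p,q}\xi_q\partial_p\,[E_{\circ q},E_{p\bullet}]=\sum_p\xi_p\partial_p\,E_{\circ\bullet}=AC.
\]
The brackets $[A,A^\dagger]$ and $[C,C^\dagger]=E_{\circ\circ}+E_{\bullet\bullet}$ are Euler operators. In each of the remaining relations, all the factors involved supercommute.
\end{proof}

\section{An Unbounded Boson-Fermion Correspondence}\label{sec:BF}

\subsection{Mixed Products of Categorical Bernstein Operators}
The differential of $\B_a$ in \eqref{eq:B} caps the last strand of $\P^{(y+a)}$ with the first strand of $\Q^{(1^y)}$. The differential of $\B_a^*$ inserts a cup in the same position and then projects \cite[Definition 5.4]{Gon}. Put $\B=\bigoplus_a\B_a$ and $\B^*=\bigoplus_a\B_a^*$. By Section \ref{sec:calculus},
\begin{align}
\B F(V)&=\Sym(V)\otimes F(V\oplus\kk v_\bullet),& d&=\textstyle\sum_p\partial_pE_{p\bullet},\label{eq:Bmodel}\\
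\B^*F(V)&=\Sym(V[-1])\otimes F(V\oplus\kk v_\circ),& d&=\textstyle\sum_p\xi_pE_{\circ p}.\label{eq:B*model}
\end{align}
Here we have multiplied each differential by a nonzero scalar, which does not change the isomorphism class of the complex. The summand $\B_a$ is given by $\deg x-\deg v_\bullet=a$, and $\B_b^*$ by $\deg v_\circ-\deg\xi=b$, where $\deg$ is the polynomial degree.

\begin{definition}\label{def:wick}
Let $(\mathsf X,\mathsf Y)$ be $(\B_b^*,\B_a)$ or $(\B_a,\B_b^*)$. Apply \eqref{eq:wick} to the two middle factors of each $\mathsf X_k\mathsf Y_l$, and let $(\mathsf X\otimes\mathsf Y)^{\langle s\rangle}$ be the direct sum of all summands with $s$ contractions. The \emph{Wick completion} of $\mathsf X\otimes\mathsf Y$ is
\[
\mathsf X\hot\mathsf Y=\prod_{s\geq0}(\mathsf X\otimes\mathsf Y)^{\langle s\rangle},
\]
where the product is taken in $\widehat\CC$ in each homological degree.
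\end{definition}

By Proposition \ref{prop:normal} the differential changes $s$ by at most one. We therefore have inclusions of complexes $\mathsf X\otimes\mathsf Y\subset\mathsf X\hot\mathsf Y\subset\mathsf X\tot\mathsf Y$. The following theorem is proved in Section \ref{sec:proofs}.

\begin{theorem}\label{thm:triangles}
For all $a,b\in\Z$, the formulas
\begin{align*}
\LL_{a,b}&=\bigoplus_{0\leq r\leq a-b}\P^{(1^r)}\P^{(a-b-r)}[-r],& d&=(b+r+1)A-\sum_{p,q}\xi_q\partial_pE_{pq},\\
\LL'_{a,b}&=\bigoplus_{0\leq r\leq b-a}\Q^{(b-a-r)}\Q^{(1^r)}[r],& d&=(a+r)C-\sum_pE_{p\bullet}E_{\circ p},
\end{align*}
in which $r$ indexes the source of $d$, define bounded complexes over $\HH$. For every linear functor $\HH\to\CC$ there are distinguished triangles over $\CC$
\begin{align}
\B_{a+1}\otimes\B_{b+1}^*\to\LL_{a,b}&\to\B_b^*\hot\B_a,\label{eq:T1}\\
\B_b^*\otimes\B_a\to\LL'_{a,b}&\to\B_{a+1}\hot\B_{b+1}^*.\label{eq:T2}
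\end{align}
\end{theorem}

\begin{example}
We have $\LL_{a,a}=\LL'_{a,a}=\one$. The complex $\LL_{a,a-1}$ is $\P\to\P$ with differential $a-\mathsf x$, where $\mathsf x$ is the dot. On a Schur functor, its homology detects the addition of a box of content $a$.
\end{example}

\subsection{The Clifford Relations}

\begin{proof}[Proof of Theorem \ref{thm:A}]
The mixed products of fermionic functors are diagonal matrices. In charge $c$, put $a=i-c-1$ and $b=j-c-1$. The entry of $\Psi_i\Psi_j^*$ is $\B_{a+1}\B_{b+1}^*$, and that of $\Psi_j^*\Psi_i$ is $\B_b^*\B_a$. If $i<j$ then $\LL_{a,b}=0$, and \eqref{eq:T1} gives the first equivalence in (3). If $i>j$ then $\LL'_{a,b}=0$, and \eqref{eq:T2} gives the second. If $i=j$ then \eqref{eq:T1} and \eqref{eq:T2} are the triangles in (4).
\end{proof}

We turn to the quotients $\HH_\Theta$. If $\lambda\subset\mu$, then $\Q^\mu$ is a summand of $\Q^{|\mu|-|\lambda|}\Q^\lambda$. Hence $\mathsf X\Q^\mu$ vanishes in $\HH_\Theta$ whenever $\mu$ contains an element of $\Theta$.

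\begin{proposition}\label{prop:quot}
The following hold over $\HH_\Theta$ for all $a,b\in\Z$.
\begin{enumerate}
\item[(a)] If $\Theta$ contains a column, then $\B_b^*\hot\B_a=\B_b^*\otimes\B_a$.
\item[(b)] If $\Theta$ contains a row, then $\B_a\hot\B_b^*=\B_a\otimes\B_b^*$.
\item[(c)] If $\Theta$ contains a hook, then $\B_b^*\hot\B_a=\B_b^*\tot\B_a$ and $\B_a\hot\B_b^*=\B_a\tot\B_b^*$.
\end{enumerate}
\end{proposition}

\begin{proof}
Index the terms of $\B_a$ by $y$ and those of $\B_b^*$ by $x$, as in \eqref{eq:B}. If $(1^n)\in\Theta$, then only terms with $y<n$ survive in $\B_b^*\otimes\B_a$, and these have fewer than $n+a$ contractions. If $(n)\in\Theta$, then only terms with $x+b<n$ survive in $\B_a\otimes\B_b^*$, and these have fewer than $n-b$ contractions. This proves (a) and (b).

For (c), fix $s$ and the homological degree $y-x$. A summand with $s$ contractions ends in $\Q^{(x+b-s)}\Q^{(1^y)}$ or in $\Q^{(1^{y-s})}\Q^{(x+b)}$, according to the order of the factors. For large $x$, the Pieri rule writes this as a sum of two objects $\Q^\mu$ with $\mu$ containing the given hook. So for each $s$ only finitely many summands survive in each degree.
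\end{proof}

Parts (a) and (b), together with Theorem \ref{thm:A}, show that the conditions on $\Theta$ in Theorem \ref{thm:B} are sufficient.

\section{Properties of the Mixed Products}\label{sec:proofs}

\subsection{Proof of Theorem \ref{thm:triangles}}
Fix $a,b\in\Z$. For $s\in\Z$ define a graded object of $\widehat\CC$ by
\[
\M_s=\bigoplus_{n_1,n_4\geq0}\M(n_1,\;n_4+a-s,\;n_1+b-s,\;n_4).
\]
The operators $e$ and $f$ preserve $s$, the operators $A$ and $C^\dagger$ raise it by one, and $C$ and $A^\dagger$ lower it by one.

\begin{proposition}\label{prop:normal}
Let $u$ and $w$ be variables of homological degree $0$. There are isomorphisms of complexes
\begin{align*}
\B_b^*\otimes\B_a&\cong\bigoplus_{s\geq0}\M_s\,u^s,& d&=e+f+uA+\partial_uC,\\
\B_{a+1}\otimes\B_{b+1}^*&\cong\bigoplus_{r\geq0}\M_{-1-r}\,w^r,& d&=e+f-\partial_wA+wC,
\end{align*}
under which the exponent of $u$ or $w$ is the number of contractions.
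\end{proposition}

\begin{proof}
To compute $\B^*\B F(V)$ we evaluate \eqref{eq:Bmodel} on $V\oplus\kk v_\circ$. Putting $u=x_\circ$, we get
\[
\B^*\B F(V)=\Sym(V[-1])\otimes\Sym(V\oplus\kk v_\circ)\otimes F(V\oplus\kk v_\circ\oplus\kk v_\bullet)=\M F(V)[u].
\]
The inner differential is $e+\partial_uC$. The matrix unit $E_{\circ p}$ acts on $\B F(V\oplus\kk v_\circ)$ by $u\partial_p+E_{\circ p}$, so the outer differential is $uA+f$. On the coefficient of $u^s$, the summand $\B_b^*\B_a$ is given by $n_2+s-n_4=a$ and $n_3+s-n_1=b$. These equations define $\M_s$.

Formula \eqref{eq:B*model} remains valid for graded $V$. Indeed, its differential comes from the invariant tensor $\sum_pv_p\otimes v_p^*$ and is therefore natural in graded $V$. We evaluate it on $V\oplus\kk v_\bullet$ and put $w=\xi_\bullet$, which has degree $0$. This gives
\[
\B\B^*F(V)=\Sym(V)\otimes\Sym((V\oplus\kk v_\bullet)[-1])\otimes F(V\oplus\kk v_\bullet\oplus\kk v_\circ)\cong\M F(V)[w].
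\]
The inner differential is $f+wC$. The odd matrix unit $E_{p\bullet}$ takes $w=\epsilon\otimes v_\bullet$ to $-\xi_p$, so it acts on $\B^*F(V\oplus\kk v_\bullet)$ by $-\xi_p\partial_w+E_{p\bullet}$. The outer differential is thus $-\partial_wA+e$. On the coefficient of $w^r$, the summand $\B_{a+1}\B_{b+1}^*$ is given by $n_2-n_4-r=a+1$ and $n_3-n_1-r=b+1$. These equations define $\M_{-1-r}$.

On each term of the two bi-complexes, these identifications consist of \eqref{eq:wick} and a permutation of strands. They lie in $\HH$ by Lemma \ref{lem:contract}. The formulas for the differentials then hold in $\HH$ by Proposition \ref{prop:ops} and Lemma \ref{lem:faithful}, and hence in $\CC$.
\end{proof}

We now join the two halves. Define graded objects of $\widehat\CC$, with operators $d$ given on $\M_s$, by
\begin{align*}
\D&=\bigoplus_{s<0}\M_s\oplus\prod_{s\geq0}\M_s,& d&=e+f+(s+1)A+C,\\
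\D'&=\prod_{s<0}\M_s\oplus\bigoplus_{s\geq0}\M_s,& d&=e+f+A+sC.
\end{align*}
In both cases Proposition \ref{prop:ops} gives $d^2=AC+(s+1)CA+sAC=0$ on $\M_s$. These complexes categorify the product of $M(z,y)$ with the delta function. They correspond to the two extensions between the Weyl algebra modules $\kk[u]$ and $\kk[w]$, on which $\partial_u$ and $u$ respectively act invertibly.

\begin{lemma}\label{lem:ses}
There are short exact sequences of complexes, split in each degree,
\[
0\to\B_{a+1}\otimes\B_{b+1}^*\to\D\to\B_b^*\hot\B_a\to0,\qquad
0\to\B_b^*\otimes\B_a\to\D'\to\B_{a+1}\hot\B_{b+1}^*\to0.
\]
\end{lemma}

\begin{proof}
In $\D$ the coefficient of $A$ vanishes for $s=-1$, so the terms with $s<0$ form a subcomplex. By Proposition \ref{prop:normal}, sending $m\in\M_{-1-r}$ to $mw^r$ identifies it with $\B_{a+1}\otimes\B_{b+1}^*$. Sending $m\in\M_s$ to $mu^s/s!$ identifies the quotient with $\B_b^*\hot\B_a$.

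In $\D'$ the coefficient of $C$ vanishes for $s=0$, so the terms with $s\geq0$ form a subcomplex. Sending $m\in\M_s$ to $mu^s$ identifies it with $\B_b^*\otimes\B_a$. Sending $m\in\M_{-1-r}$ to $m(-w)^r/r!$ identifies the quotient with $\B_{a+1}\hot\B_{b+1}^*$.
\end{proof}

Theorem \ref{thm:triangles} follows from Lemma \ref{lem:ses} and the next proposition.

\begin{proposition}\label{prop:reduce}
There are homotopy equivalences $\D\simeq\LL_{a,b}$ and $\D'\simeq\LL'_{a,b}$.
\end{proposition}

\begin{proof}
We apply Lemma \ref{lem:HPL} to $\D$ with
\[
d_0=C,\qquad\delta=e+f+(s+1)A,\qquad h=\frac{C^\dagger}{n_3+n_4},
\]
where $h=0$ on the summands with $n_3=n_4=0$. On those summands $s=n_1+b$ and $n_1+n_2=a-b$. So there are finitely many of them, and they form the graded object $\LL_{a,b}$ with $r=n_1$. Let $\iota$ and $\pi$ be its inclusion and projection. The identities required in Lemma \ref{lem:HPL} follow from Proposition \ref{prop:ops}.

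The operator $h$ raises $s$, and $\delta$ does not lower it. Hence $(h\delta)^k$ raises $s$ by at least $k$. At any object of $\CC$, an element of $\D$ is a sequence $(m_s)$ that vanishes for $s\ll0$ and is unrestricted for $s\gg0$. The series $\sum_k(-h\delta)^k$ therefore defines an endomorphism of $\D$, and this is the inverse of $1+h\delta$.

It remains to compute the differential $\sum_k\pi\delta(-h\delta)^k\iota$. Since $h$ kills the summands with $n_3=0$, we have $(h\delta)^k\iota=(hf)^k\iota$, and this lands in the summands with $(n_3,n_4)=(0,k)$. These are killed by $\pi\delta$ when $k\geq2$. The differential is thus $(s+1)A-eC^\dagger f$, which lies in $\HH$. On $F(V)$ we have $E_{\bullet\circ}E_{\circ q}=E_{\bullet q}$ and $E_{p\bullet}E_{\bullet q}=E_{pq}$. Moving the two odd matrix units past $\xi_q$ gives
\[
eC^\dagger f=\sum_{p,q}\xi_q\partial_pE_{p\bullet}E_{\bullet\circ}E_{\circ q}=\sum_{p,q}\xi_q\partial_pE_{pq}.
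\]
Since $s=b+r$, we obtain the differential of $\LL_{a,b}$. Taking $\CC=\HH$ shows that it squares to zero in $\HH$.

For $\D'$ take $d_0=A$, $\delta=e+f+sC$ and $h=A^\dagger/(n_1+n_2)$, with $h=0$ where $n_1=n_2=0$. On those summands $s=n_4+a$ and $n_3+n_4=b-a$, so they form $\LL'_{a,b}$ with $r=n_4$. Now $h\delta$ lowers $s$, and the geometric series converges on $\D'$. The map $(h\delta)^k\iota=(hf)^k\iota$ lands in the summands with $(n_1,n_2)=(0,k)$, and again only $k\leq1$ contributes. The differential is
\[
sC-eA^\dagger f=(a+r)C-\sum_pE_{p\bullet}E_{\circ p}.\qedhere
\]
\end{proof}

\subsection{Proof of Theorem \ref{thm:B}}
It remains to show that the conditions on $\Theta$ are necessary. If $\Theta$ contains no column, then each of its elements contains $(2)$, so there is a quotient functor $\HH_\Theta\to\HH_{\{(2)\}}$. If $\Theta$ contains no row, there is a quotient functor $\HH_\Theta\to\HH_{\{(1^2)\}}$. As the charge varies, the entries of a mixed relation run over all pairs $(a,b)$ with a fixed difference. By Remark \ref{rem:transport}, the next two propositions therefore complete the proof.

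\begin{proposition}\label{prop:fail1}
Over $\HH_{\{(2)\}}$ there is no distinguished triangle $\B_1\otimes\B_1^*\to\one\to\B_0^*\otimes\B_0$. Moreover, for every $a<1$ we have $\B_{a+1}\otimes\B_2^*=0$ and $\B_1^*\otimes\B_a\not\simeq0$.
\end{proposition}

\begin{proof}
Since $\Q^{(2)}\Lambda^t=0$, evaluation on $\Lambda^t$ defines a functor $\HH_{\{(2)\}}\to\Pol$ for each $t\geq0$.

Suppose that the triangle exists, and call its second arrow $\beta$. By \eqref{eq:T2} and Proposition \ref{prop:quot}(b) there is also a triangle $\B_0^*\otimes\B_0\xrightarrow{\alpha}\one\to\B_1\otimes\B_1^*$. By Lemma \ref{lem:poly}, $\alpha\beta\in\End(\one)$ acts on $\Lambda^t$ by a polynomial $z(t)$. Since $\B_1^*(\Lambda^0)=0$, both $\alpha$ and $\beta$ are equivalences on $\Lambda^0$, and so $z(0)\neq0$. For $t>0$, the complex $\B_0(\Lambda^t)$ is the polynomial de Rham complex in degree $t$, which is exact. Thus $z(t)=0$ for all $t>0$, a contradiction.

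Every term of $\B_2^*$ ends in $\Q^{(m)}$ with $m\geq2$, so $\B_{a+1}\otimes\B_2^*=0$. Hence $\B_1^*\otimes\B_a\simeq\LL'_{a,1}$ by \eqref{eq:T2}. Put $n=1-a$. If $\LL'_{a,1}$ were contractible, its top differential
\[
d=C-\sum_pE_{p\bullet}E_{\circ p}:\ \Q^{(1^n)}\to\Q\Q^{(1^{n-1})}
\]
would have a left inverse in $\HH_{\{(2)\}}$. Lift it to a morphism $g$ of $\HH$, and let $\phi\in\Q^{(1^n)}\Lambda^{n+t}(V)$. Then $CE_{\circ p}\phi=0$, because this element of an exterior power has degree two in $v_\circ$. Using $E_{p\bullet}=E_{p\circ}C-CE_{p\circ}$, we find
\[
\sum_pE_{p\bullet}E_{\circ p}\phi=-C\sum_pE_{pp}\phi=-tC\phi.
\]
Thus $d\phi=(1+t)C\phi$. By Lemma \ref{lem:poly}, $gC$ acts on $\Q^{(1^n)}\Lambda^{n+t}=\Q^n\Lambda^{n+t}$ by a polynomial $\rho(t)$. Then $(1+t)\rho(t)=1$ for all $t\geq0$, which is impossible.
\end{proof}

\begin{proposition}\label{prop:fail2}
Over $\HH_{\{(1^2)\}}$ there is no distinguished triangle $\B_{-1}^*\otimes\B_{-1}\to\one\to\B_0\otimes\B_0^*$. Moreover, for every $b<-2$ we have $\B_b^*\otimes\B_{-2}=0$ and $\B_{-1}\otimes\B_{b+1}^*\not\simeq0$.
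\end{proposition}

\begin{proof}
This time we evaluate on $\Sym^t$. If the triangle exists, we compose its second arrow with the map $\B_0\otimes\B_0^*\to\one$ of \eqref{eq:T1}. The composite acts by a polynomial $z(t)$. We have $z(0)\neq0$ because $\B_{-1}(\Sym^0)=0$. We have $z(t)=0$ for $t>0$ because $\B_0^*(\Sym^t)$ is again a de Rham complex. This is a contradiction.

Every term of $\B_{-2}$ ends in $\Q^{(1^y)}$ with $y\geq2$, so $\B_b^*\otimes\B_{-2}=0$. Hence $\B_{-1}\otimes\B_{b+1}^*\simeq\LL_{-2,b}$ by \eqref{eq:T1}. Put $n=-2-b$. If this complex were contractible, its top differential $d:\P^{(n)}\to\P\P^{(n-1)}$ would have a left inverse, which we lift to a morphism $g$ of $\HH$. The vector $\phi=x_1^n\otimes v_1^t$ lies in the summand $\Sym^{n+t}$ of $\P^{(n)}\Sym^t$. It satisfies $\sum_{p,q}\xi_q\partial_pE_{pq}\phi=tA\phi$, so $d\phi=(b+1-t)A\phi$. By Lemma \ref{lem:poly}, $gA$ acts on $\phi$ by a polynomial $\rho(t)$. Then $(b+1-t)\rho(t)=1$ for all $t\geq0$, which is impossible.
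\end{proof}

\subsection{Other Tensor Products}
We first explain why two different products appear in Theorem \ref{thm:A}. The argument is a standard manipulation of categorical idempotents (compare \cite{Hog}).

\begin{proposition}\label{prop:nogo}
Let $\mathcal T$ be a triangulated category with a monoidal structure that is exact in each variable, and suppose that $\End(\one)$ has no idempotents other than $0$ and $1$. Let $\B_a,\B_{a+1},\B_a^*,\B_{a+1}^*$ be any nonzero objects with $\B_a\B_{a+1}\cong0\cong\B_{a+1}^*\B_a^*$. Put $X=\B_{a+1}\B_{a+1}^*$ and $Y=\B_a^*\B_a$. Then distinguished triangles $X\xrightarrow{\alpha}\one\to Y$ and $Y\to\one\xrightarrow{\beta}X$ cannot both exist.
\end{proposition}

\begin{proof}
Suppose they do. Since $XY\cong0\cong YX$, the maps $1_X\otimes\beta:X\to XX$ and $\alpha\otimes1_X:XX\to X$ are isomorphisms. Their composite is $\beta\alpha$. Hence $\alpha(\beta\alpha)^{-1}\beta$ is an idempotent of $\one$ with image $X$. If it is $1$, then $X\cong\one$ and $\B_a\cong\B_aX\cong0$. If it is $0$, then $Y\cong\one$ and $\B_{a+1}\cong Y\B_{a+1}\cong0$.
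\end{proof}

The hypothesis on $\End(\one)$ holds whenever $\mathcal T$ contains $\HH$ as a full monoidal subcategory. We next show that the Wick completion cannot be replaced by the full product.

\begin{proposition}\label{prop:product}
The algebra $\End_{\K(\HH)}(\B_0)$ has uncountable dimension. Consequently, there is no distinguished triangle $\B_1\otimes\B_1^*\to\one\to\B_0^*\tot\B_0$ over $\HH$.
\end{proposition}

\begin{proof}
We use two results of Gonz\'alez \cite[Theorems 5.5 and 5.6]{Gon}. The first is that $\B_{\mu_1}\cdots\B_{\mu_l}(\kk)\simeq S_\mu$ for each partition $\mu_1\geq\dots\geq\mu_l$. The second is that $\B_{a-1}\B_b\simeq\B_{b-1}\B_a[1]$ for $a<b$. Fix $k\geq1$ and let $\lambda$ be the rectangle with $k$ rows of length $2k$. For $0\leq m<k$ these results give
\begin{equation}\label{eq:bott}
\B_m(S_\lambda)\simeq\B_m\B_{2k}^k(\kk)\simeq\B_{2k-1}^k\B_{m+k}(\kk)[k]\simeq S_{(2k-1,\dots,2k-1,m+k)}[k].
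\end{equation}

The space $\B_0\P^\lambda F(V)$ is a summand of $\Sym(V)\otimes S_\lambda(V\oplus\kk v_\bullet)\otimes F(V\oplus\kk v_\bullet)$. The differential does not increase the degree $m$ of $v_\bullet$ in the last factor. By Lemma \ref{lem:contract}, $\B_0\P^\lambda$ therefore has a filtration, finite in each degree, with subquotients $\P^{\B_m(S_\lambda)}\Q^{(1^m)}[m]$ for $m\geq0$. Each subquotient is exact in $\widehat\HH$ in degrees below $k$. For $m<k$ this follows from \eqref{eq:bott}, and for $m\geq k$ it has no terms in those degrees. So $\B_0\P^\lambda$ is exact in degrees below $k$. It is a bounded below complex of projectives, so its identity is homotopic to a chain map that vanishes in those degrees.

Let $z_k$ be the composite $\one\to\P^\lambda\Q^\lambda\to\one$ of the adjunction maps. Then $1_{\B_0}\otimes z_k$ factors through $\B_0\P^\lambda\Q^\lambda$, so it is homotopic to a chain map $\phi_k$ that vanishes in degrees below $k$. Both adjunction maps are nonzero on $S_\lambda$, and $\P^\lambda\Q^\lambda S_\lambda\cong S_\lambda$ is simple. Hence $z_k$ acts on $S_\lambda$ by a nonzero scalar. The map $\phi_k$ acts by the same scalar on $H_k(\B_0(S_\lambda))$, which is nonzero by \eqref{eq:bott}.

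For any scalars $\gamma_1,\gamma_2,\dots$, the sum $\sum_l\gamma_l\phi_l$ is finite in each degree and so is a chain map. If $k$ is the least index with $\gamma_k\neq0$, the sum agrees with $\gamma_k\phi_k$ in degree $k$, and it is therefore not nullhomotopic. Thus $\prod_{k\geq1}\kk$ embeds linearly in $\End_{\K(\HH)}(\B_0)$.

The complex $\B_0^*$ is the termwise dual of $\B_0$, so $H_0\Hom(\one,\B_0^*\tot\B_0)\cong\End_{\K(\HH)}(\B_0)$. On the other hand, $\Hom(\one,\B_1\otimes\B_1^*)$ and $\End(\one)$ have countable dimension. The long exact sequence in homology now rules out the triangle.
\end{proof}

\section{The Two Fock Space Idempotents}\label{sec:sigma}

Cautis and Sussan also define complexes $\Sigma^-$ and $\Sigma^+$ over $\HH$, with the chain group $\bigoplus_{\lambda\vdash n}\P^\lambda\Q^{\lambda^t}$ in degree $n$ and $-n$ respectively. They conjecture that $\Sigma^+\simeq\Sigma^-$ \cite[Conjecture 4.2]{CS}. Gonz\'alez proves this in the finite quotients of $\HH$, and she shows that $\Sigma^\pm\P^\lambda\simeq0$ over $\HH$ for every nonempty $\lambda$ \cite[Theorems 7.3 and 7.5]{Gon}. Here both halves of her finiteness hypothesis are necessary.

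\begin{theorem}\label{thm:sigma}
If $\Sigma^+\simeq\Sigma^-$ over $\HH_\Theta$, then $\Theta$ contains both a row and a column. In particular, $\Sigma^+$ and $\Sigma^-$ are not isomorphic in $\K(\HH)$.
\end{theorem}

\begin{proof}
The terms of degree zero give chain maps $\one\to\Sigma^-$ and $\Sigma^+\to\one$. Composing them with an equivalence $\Sigma^-\to\Sigma^+$ gives an endomorphism $z$ of $\one$. Suppose that $\Theta$ contains no row. Then we may evaluate on $\Sym^t$, where $z$ acts by a polynomial $z(t)$ by Lemma \ref{lem:poly}. For $t=0$ all three maps are isomorphisms, so $z(0)\neq0$. For $t>0$ we have $\Sigma^-(\Sym^t)=\Sigma^-\P^{(t)}(\kk)\simeq0$, so $z(t)=0$. This is a contradiction. If $\Theta$ contains no column, the same argument applies with $\Lambda^t$ in place of $\Sym^t$.
\end{proof}

\begin{thebibliography}{FPS16}

\bibitem[CL11]{CL}
Sabin Cautis and Anthony Licata.
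\newblock Vertex operators and 2-representations of quantum affine algebras.
\newblock arXiv:1112.6189, 2011.

\bibitem[Cra04]{Cra}
Marius Crainic.
\newblock On the perturbation lemma, and deformations.
\newblock arXiv:math/0403266, 2004.

\bibitem[CS15]{CS}
Sabin Cautis and Joshua Sussan.
\newblock On a categorical Boson-Fermion correspondence.
\newblock {\em Comm. Math. Phys.}, 336(2):649--669, 2015.

\bibitem[FPS16]{FPS}
Igor Frenkel, Ivan Penkov, and Vera Serganova.
\newblock A categorification of the boson-fermion correspondence via representation theory of $sl(\infty)$.
\newblock {\em Comm. Math. Phys.}, 341(3):911--931, 2016.

\bibitem[Fre81]{Fre}
Igor Frenkel.
\newblock Two constructions of affine Lie algebra representations and boson-fermion correspondence in quantum field theory.
\newblock {\em J. Funct. Anal.}, 44(3):259--327, 1981.

\bibitem[Gon18]{Gon}
Nicolle E.~S. Gonz\'alez.
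\newblock Categorical Bernstein operators and the Boson-Fermion correspondence.
\newblock arXiv:1808.01235, 2018.

\bibitem[Hog17]{Hog}
Matthew Hogancamp.
\newblock Idempotents in triangulated monoidal categories.
\newblock arXiv:1703.01001, 2017.

\bibitem[HY11]{HY}
Jiuzu Hong and Oded Yacobi.
\newblock Polynomial functors and categorifications of Fock space II.
\newblock arXiv:1111.5335, 2011.

\bibitem[Kac90]{Kac}
Victor Kac.
\newblock {\em Infinite-dimensional Lie Algebras}.
\newblock Cambridge University Press, third edition, 1990.

\bibitem[Kho14]{Kh}
Mikhail Khovanov.
\newblock Heisenberg algebra and a graphical calculus.
\newblock {\em Fund. Math.}, 225:169--210, 2014. arXiv:1009.3295.

\bibitem[Mac95]{Mac}
I.~G. Macdonald.
\newblock {\em Symmetric Functions and Hall Polynomials}.
\newblock Oxford University Press, second edition, 1995.

\bibitem[Tia20]{Tian}
Yin Tian.
\newblock Towards a categorical boson-fermion correspondence.
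\newblock {\em Adv. Math.}, 365:107034, 2020.

\end{thebibliography}
\end{document}
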